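\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Necessary and sufficient optimality conditions\\ for geodesics in weighted Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\sloppy

{\bf Abstract:} The Wasserstein metric of order $p$ is multiplied by a power of the $L^q$ norm of the density, and the geodesics (locally shortest curves) of the resulting metric are characterized by a system of PDEs, for all exponents and in every dimension. For $p=2$, one-dimensional solutions and the parabolic self-similar solutions are the unique global minimizers. In every dimension $d\ge2$ there are exponents for which a solution need not be a global minimizer. For $p=2$ this happens with every choice of the other exponents once the dimension is large.

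\section{Introduction}

Let $\Omega\subset\R^d$ be closed and convex with nonempty interior, and fix $p,q\in(1,\infty)$ and $a>0$. For $\mu$ in the Wasserstein space $W_p(\Omega)$, put $F(\mu)=\int u^q\,dx$ if $\mu$ has a density $u$, and $F(\mu)=+\infty$ otherwise. We study the weighted length
\begin{equation}\label{length}
\ell(\mu)=\int F(\mu_t)^a\,|\mu'|(t)\,dt
\end{equation}
of absolutely continuous curves, where $|\mu'|$ is the metric derivative. A \emph{minimizer} is a curve of finite length which is shortest among those with the same endpoints. A \emph{geodesic} is a curve which is locally a minimizer.

Functionals of this kind go back to Brancolini, Buttazzo and Santambrogio \cite{BBS}. Ambrosio and Santambrogio \cite{AS} proved that minimizers solve a compressible Euler system with negative pressure. (For $\beta\ge1/p$ their functional $\int F^\alpha|\mu'|^{p\beta}dt$ has, up to parametrization, the same minimizers as \eqref{length} with $a=\alpha/(p\beta)$.) They also observed that the problem is not convex and that they knew of no sufficient condition.

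The purpose of this paper is to give a condition which is both necessary and sufficient. We prove in Theorem \ref{main} that geodesics, suitably parametrized, are exactly the curves which locally solve, in a weak sense,
\begin{equation}\label{system}
\begin{cases}
\partial_t\varphi+\frac1{p'}|\nabla\varphi|^{p'}\le aq\,F(\mu_t)^{ap'-1}u^{q-1},&\text{with equality on }\{u>0\},\\
\partial_tu+\nabla\cdot(uv)=0,&|v|^{p-2}v=\nabla\varphi,\\
\int|v|^pu\,dx=F(\mu_t)^{ap'}.
\end{cases}
\end{equation}
Here primes denote conjugate exponents. Short arcs of a solution are moreover the \emph{unique} minimizers between their endpoints. Neither smoothness nor positivity of the density is assumed.

The closest results concern the additive model, in which one minimizes $\iint(\frac1p|v|^pu+hu^q)$ with $h$ given. This is the convex planning problem of mean field games. Its minimizers were characterized through Hamilton--Jacobi subsolutions by Orrieri, Porretta and Savar\'e \cite{OPS} and by Graber, M\'esz\'aros, Silva and Tonon \cite{GMST}, and our weak formulation is adapted from \cite{OPS}. Convexity in time of internal energies along its solutions is due to Lavenant and Santambrogio \cite{LaS}, whose time discretization we use, and to Gomes and Seneci \cite{GS}. For its one-dimensional and self-similar solutions see \cite{CMP}.

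The classical Jacobi--Maupertuis principle leads from \eqref{length} to the additive model and gives the necessity of \eqref{system}. It does not give sufficiency, because both $h$ and the time horizon depend on the unknown curve. The new ingredient is Theorem \ref{stab}: away from the endpoints, the optimal $F(\mu_t)$ of the additive model depends on $h$ in a Lipschitz way from $L^2$ to $L^\infty$. On short arcs this gain of integrability outweighs the lack of convexity.

In the last section we ask whether \eqref{system} also implies global minimality. For $p=2$ it does if $d=1$, and it does for the self-similar solutions found in \cite{AS}; here we rely on a theorem of Lytchak and Stadler \cite{LyS}. In general it does not. We give counterexamples for all $d\ge2$, $p$, $q$ and small $a$, where minimizers also fail to be unique, and for $p=2$, all $q$, $a$ and large $d$. The latter include the model case $p=q=2$, $a=1$ of \cite{AS}. We do not settle the global question for the remaining parameters, for instance for the model case in the plane.

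\section{Optimality Conditions}

We use the following facts from \cite{AGS}. An absolutely continuous curve solves the continuity equation with a tangent field $v$ such that $\|v_t\|_{L^p(\mu_t)}=|\mu'|(t)$, and no other velocity field has smaller norm (Theorem 8.3.1). The equation is always understood in all of $\R^d$, densities being extended by zero. Its solutions of finite kinetic energy are superpositions of integral curves of the velocity (Theorem 8.2.1). The functional $F$ is narrowly lower semicontinuous and, after McCann \cite{Mc}, convex along $W_p$ geodesics (Proposition 9.3.9). By H\"older's inequality, $F$ has a positive lower bound on each bounded subset of $W_p(\Omega)$.

Set $\Theta(s)=s^{ap'}/p'$. Young's inequality gives
\begin{equation}\label{young}
\ell(\mu)\le\int\Big(\frac1p|\mu'|^p+\Theta(F(\mu_t))\Big)dt,
\end{equation}
with equality if $|\mu'|^p=F(\mu_t)^{ap'}$ a.e. We call such a parametrization \emph{natural}. Every nonconstant curve of finite length has one: start from the $W_p$ arclength $s$ and put $dt=F^{-a/(p-1)}ds$.

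\subsection{A stability estimate for the additive model}

Fix $T,M,\Lambda>0$ and $\mu_0,\mu_T\in W_p(\Omega)$ with $F(\mu_0),F(\mu_T)\le M$. A \emph{weight} is a measurable function $h:[0,T]\to[\Lambda^{-1},\Lambda]$. With $L(v)=|v|^p/p$, we minimize
$$\A_h=\int_0^T\!\!\int_\Omega\big(L(v)u+h(t)u^q\big)\,dx\,dt$$
among solutions of the continuity equation joining $\mu_0$ to $\mu_T$. This functional is finite on the $W_p$ geodesic, convex and weakly lower semicontinuous in $(u,uv)$, and strictly convex in $u$. It therefore has a unique minimizer $\mu^h$.

To treat all $p$ at once we approximate $L$. For $\ve\in(0,1)$ define $L_\ve$ by $L_\ve(0)=0$ and
$$\nabla L_\ve(v)=\omega(v)v,\qquad \omega(v)=\Big(\frac{\ve+|v|^2}{1+\ve|v|^2}\Big)^{(p-2)/2}.$$
The eigenvalues of $D^2L_\ve$ lie between $\omega$ and $(p-1)\omega$, and $\omega$ lies between two positive constants depending on $\ve$. We write $\underline\omega(v,v')$ and $\overline\omega(v,v')$ for the minimum and the maximum of $\omega$ on the segment $[v,v']$.

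Let $\Omega$ be compact and $\tau>0$. For the cost $\tau L_\ve((y-x)/\tau)$ there is a unique optimal map $S$ between two absolutely continuous measures. It is approximately differentiable a.e., its differential has positive eigenvalues, and it satisfies the Jacobian equation \cite[Theorems 6.2.4, 6.2.7 and Lemma 5.5.3]{AGS}. By cyclical monotonicity, $S_s=id+s(S-id)$ is injective outside a null set for $0<s<1$.

\begin{lem}\label{onestep}
In this setting let $S$ send $\mu$ to $\nu$, where $F(\nu)<\infty$ and $\mu$ has a density $u$ with $u^q$ Lipschitz. For Lipschitz $\rho$ with $0\le\rho\le u^q$ put
$$\lambda(\rho)=(q-1)\int\nabla\rho\cdot(S-id)\,dx,\qquad r=F(\nu)-F(\mu)-\lambda(u^q).$$
Then $r\ge0$ and $|\lambda(\rho)|\le r+2\sqrt r\,\|\rho u^{-q/2}\|_2$. All integrals are over $\{u>0\}$.
\end{lem}

\begin{proof}
Let $J$ be the Jacobian of $S$ and $g_n=\min\{n,d(J^{1/d}-1)\}$. The Jacobian of $S_s$ is at least $(1-s+sJ^{1/d})^d\ge1+sg_n$. The area formula thus gives $\int\rho(S_s)(1+sg_n)\le\int\rho$. We differentiate at $s=0$ by bounded convergence and let $n\to\infty$. With $Y=J^{(1-q)/2}$ we have $(q-1)d(1-J^{1/d})\le2\log Y\le2(Y-1)$, so that
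$$\sigma(\rho):=2\int\rho(Y-1)-\lambda(\rho)\ge0.$$
The same holds for $u^q-\rho$, hence $\sigma(\rho)\le\sigma(u^q)$. Since $F(\nu)=\int u^qY^2$, we have $r=\int u^q(Y-1)^2+\sigma(u^q)\ge 0$. Finally $|\lambda(\rho)|\le\sigma(u^q)+2\int\rho|Y-1|$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{teo}\label{stab}
The function $t\mapsto F(\mu^h_t)$ is convex on $[0,T]$. For $0<\delta<T/2$ there is $C=C(p,q,M,\Lambda,T,\delta)$ such that, for all weights $h,\tilde h$,
$$\sup_{\delta\le t\le T-\delta}\big|F(\mu^h_t)-F(\mu^{\tilde h}_t)\big|\le C\|h-\tilde h\|_{L^2(0,T)}.$$
\end{teo}

\begin{proof}
In Steps 1--4, $\Omega$ is compact and $L$ is replaced by $L_\ve$. The constants $c,C$ depend neither on $\ve$ nor on $\Omega$. We put $Q=(\delta,T-\delta)\times\Omega$.

\step{Step 1: discretization.} Let $\tau=T/N$ and let $h_k$ be the mean of $h$ on $[k\tau,(k+1)\tau]$. Over densities $u_0,\dots,u_N$ with the given endpoints, minimize
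$$\sum_{k<N}\big(\mathcal T(u_k,u_{k+1})+\tau h_kF_k\big),\qquad F_k=\int u_k^q,$$
where $\mathcal T$ is the optimal transport cost for $\tau L_\ve((y-x)/\tau)$. Denote by $id\pm\tau v_k^\pm$ the optimal map from $u_k$ to $u_{k\pm1}$.

Fix $0<k<N$. The derivative of the two transport terms in the direction $\rho-u_k$ is the maximum of $\int(\phi^++\phi^-)(\rho-u_k)$ over a compact convex set of Lipschitz Kantorovich potentials. By the minimax theorem, one pair of potentials satisfies $\int(\phi^++\phi^-+\tau h_kqu_k^{q-1})(\rho-u_k)\ge0$ for all probability densities $\rho\in L^q$. Hence $\tau h_kqu_k^{q-1}=(\text{const}-\phi^+-\phi^-)_+$ is Lipschitz, and
$$\tau h_kq\nabla u_k^{q-1}=\nabla L_\ve(v_k^+)-\nabla L_\ve(v_k^-)\quad\text{a.e. on }\{u_k>0\}.$$
Let $r_k^\pm\ge0$ be the remainders of Lemma \ref{onestep} for the two maps. Then $\Delta_k:=F_{k+1}-2F_k+F_{k-1}$ satisfies
\begin{equation}\label{delta}
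\Delta_k=r_k^++r_k^-+\frac1{h_k}\int u_k\big(\nabla L_\ve(v_k^+)-\nabla L_\ve(v_k^-)\big)\cdot(v_k^+-v_k^-).
\end{equation}
So $(F_k)$ is a convex sequence in $[0,M]$, and the sum of the $\Delta_k$ with $\delta/2\le k\tau\le T-\delta/2$ is at most $C\tau$. Over the same indices, with $z_k=\nabla u_k^{q-1/2}$, we deduce
\begin{equation}\label{sums}
\sum r_k^+\le C\tau,\qquad \tau\sum\int_{\{u_k>0\}}\frac{|z_k|^2}{\overline\omega(v_k^+,v_k^-)}\le C.
\end{equation}

\step{Step 2: the limit $\tau\to0$.} Let $(u,v)$ be the continuous minimizer. Keep its endpoints and sample it at the times $k\tau+s$, $0<k<N$. By averaging over $s\in(0,\tau)$, we may choose $s$ so that the step functions formed by the sampled values of $F$ converge in $L^1(0,T)$ to $F(\mu^h_t)$. By Jensen's inequality the inner transport costs add up to at most $\iint L_\ve(v)u$, while the first and the last one tend to zero. So the discrete minimum is at most $\min\A_h+o(1)$.

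This minimum equals $\A_h(u^N,v^N)$, where $(u^N,v^N)=(u_k,v_k^+)$ on $[k\tau,(k+1)\tau)$. Weak limits of $(u^N,u^Nv^N)$ solve the continuity equation with the given endpoints, so they coincide with $(u,uv)$, and both terms of the action converge. Hence $u^N\to u$ in $L^q$ and, since $L_\ve$ is uniformly convex, $\sqrt{u^N}v^N\to\sqrt u\,v$ in $L^2$. The interpolants of $(F_k)$ converge locally uniformly on $(0,T)$ to a convex function $f$. It lies below the chord joining $F(\mu_0)$ to $F(\mu_T)$, and $f(t)=F(\mu_t^h)$ a.e.

By \eqref{delta}, the integral of $u_k|v_k^+-v_k^-|^2$ over $Q$ tends to zero. Thus both velocities converge to $v$ in measure on $Q\cap\{u>0\}$. By \eqref{sums}, the $z_k$ converge weakly in $L^2(Q)$ to $z=\nabla u^{q-1/2}$, and
\begin{equation}\label{grad}
\iint_{Q\cap\{u>0\}}\frac{|z|^2}{\omega(v)}\le C.
\end{equation}

\step{Step 3: comparison of two weights.} Objects associated with $\tilde h$ carry a tilde. Put $e=\tilde f-f$ and
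$$\mathcal D=\int_0^T\!\!\int_\Omega\Big(|u^{q/2}-\tilde u^{q/2}|^2+(u\wedge\tilde u)\,\underline\omega(v,\tilde v)|v-\tilde v|^2\Big).$$
Compare $\mu^h$ with the average of $(u,uv)$ and $(\tilde u,\tilde u\tilde v)$. Averaging lowers the kinetic integrand by at least $\frac12(u\wedge\tilde u)[L_\ve(v)+L_\ve(\tilde v)-2L_\ve(\frac{v+\tilde v}2)]$, and the other one by at least $c|u^{q/2}-\tilde u^{q/2}|^2$. Using also the minimality of $\mu^{\tilde h}$, we get
$$c\mathcal D\le\A_h(\mu^{\tilde h})-\A_h(\mu^h)\le\int_0^T(h-\tilde h)e\,dt.$$
Since $\|e\|_2\le2\sqrt{M\mathcal D}$, it follows that
\begin{equation}\label{basic}
\sqrt{\mathcal D}+\|e\|_2\le C\|h-\tilde h\|_2.
\end{equation}

Next we bound the oscillation of $e$. With $m_k=(u_k\wedge\tilde u_k)^q$, the increment $(\tilde F_{k+1}-F_{k+1})-(\tilde F_k-F_k)$ equals
$$\tilde r_k^+-r_k^++\tilde\lambda_k(\tilde u_k^q-m_k)-\lambda_k(u_k^q-m_k)+\tau(q-1)\int\nabla m_k\cdot(\tilde v_k^+-v_k^+),$$
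where $\lambda_k,\tilde\lambda_k$ refer to the forward maps. Lemma \ref{onestep} gives
$$|\lambda_k(u_k^q-m_k)|\le r_k^++4\sqrt{r_k^+}\,\|u_k^{q/2}-\tilde u_k^{q/2}\|_2,$$
and likewise for $\tilde\lambda_k$. The last integrand is a constant times the scalar product of $\nabla(u_k\wedge\tilde u_k)^{q-1/2}$, which converges weakly in $L^2(Q)$, and $\sqrt{u_k\wedge\tilde u_k}\,(\tilde v_k^+-v_k^+)$, which converges strongly. Summing in $k$, using \eqref{sums} and letting $\tau\to0$, we find
$$\operatorname*{osc}_{[\delta,T-\delta]}e\le C\sqrt{\mathcal D}+C\iint_Q(|z|+|\tilde z|)\sqrt{u\wedge\tilde u}\,|v-\tilde v|.$$
Together with \eqref{basic}, this yields
\begin{equation}\label{almost}
\sup_{[\delta,T-\delta]}|e|\le C\|h-\tilde h\|_2\Big(1+\iint_{Q\cap\{u\tilde u>0\}}\frac{|z|^2+|\tilde z|^2}{\underline\omega(v,\tilde v)}\Big)^{1/2}.
\end{equation}

\step{Step 4: a bound independent of $\ve$.} Index by $s\in[0,1]$ the objects associated with $h+s(\tilde h-h)$, and fix $t\in[\delta,T-\delta]$. By \eqref{grad} and \eqref{almost}, $s\mapsto f_s(t)$ is Lipschitz, with a constant which may depend on $\ve$. The set $\{(s,z_s)\}$ lies in the separable space $\R\times L^2(Q)$, so it has at most countably many isolated points. For every other $s$ there are $s_n\to s$, $s_n\ne s$, with $z_{s_n}\to z_s$ strongly. By \eqref{basic}, $v_{s_n}\to v_s$ in measure on $\{u_s>0\}$. The integral in \eqref{almost} for the pair $(s,s_n)$ therefore tends to twice the integral in \eqref{grad}. Hence $|\partial_sf_s(t)|\le C\|h-\tilde h\|_2$ for a.e.\ $s$, and $|e(t)|\le C\|h-\tilde h\|_2$.

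\step{Step 5: the original problem.} Sample the two minimizers as in Step 2. Replace all samples, endpoints included, by their normalized restrictions to $\Omega_N=\Omega\cap\overline B_{R_N}$, and join them by $W_p$ geodesics. If $R_N$ is large, convexity of $F$ along geodesics shows that the action exceeds the minimum by $o(1)$. The velocities are now bounded, so this remains true for $L_{\ve_N}$ if $\ve_N$ is small.

Consider the minimizers for $L_{\ve_N}$ on $\Omega_N$. They are weakly compact, since $L_\ve(v)\ge c|v|^{p\wedge2}-C$. The kinetic term is lower semicontinuous along the sequence: it dominates $\iint(\xi\cdot v-L_\ve^*(\xi))u$ for every compactly supported continuous $\xi$, and $L^*_\ve\to L^*$ locally uniformly. As in Step 2, the densities converge in $L^q$ to those of $\mu^h$ and $\mu^{\tilde h}$. So the estimate holds for a.e.\ $t$, and $F(\mu^h_t)$ lies below the chord for a.e.\ $t$, hence for all $t$ by lower semicontinuity. Applied to subintervals, the last fact shows that $F(\mu_t^h)$ is convex. It is then continuous on $(0,T)$, and the estimate holds for all $t$.
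\end{proof}

\subsection{Construction of the potential}

Let $J$ be an open interval and $\mu:J\to W_p(\Omega)$ a locally Lipschitz curve with $F(\mu_t)$ locally bounded. Let $u$ be its density and $v$ its tangent field. Given a measurable $h>0$ with $h$ and $1/h$ locally bounded, we put
$$w=qh(t)u^{q-1},\qquad \C_t(\rho,b)=\int_\Omega\Big(\frac1p|b_t|^p+w_t\Big)\rho_t\,dx.$$

\begin{defi}
A \emph{potential} for $(\mu,h)$ is a function $\varphi$ which belongs to $L^{q'}+(1+|x|^p)L^\infty$ on $I\times\Omega$ for each compact $I\subset J$, has $\nabla\varphi\in L^{p'}_{loc}(J\times\operatorname{int}\Omega)$, and satisfies
\begin{align}
\partial_t\varphi+\tfrac1{p'}|\nabla\varphi|^{p'}&\le w&&\text{in }\mathcal D'(J\times\operatorname{int}\Omega),\label{hj}\\
\frac d{dt}\int\varphi u\,dx&=\C_t(u,v)&&\text{in }\mathcal D'(J).\label{contact}
\end{align}
\end{defi}

Condition \eqref{contact} is the weak form of equality in \eqref{hj} on $\{u>0\}$. The next lemma is the version of the duality results of \cite{GMST,OPS} that we need.

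\begin{lem}\label{dual}
A potential exists if and only if $\mu$ minimizes $\A_h$ on every compact subinterval of $J$. Any potential satisfies $\nabla\varphi=|v|^{p-2}v$ a.e.\ on $\{u>0\}$.
\end{lem}

\begin{proof}
The curve $\mu$ minimizes $\A_h$ on $I$ if and only if it minimizes $\int_I\C_t\,dt$ among competitors with density in $L^q(I\times\Omega)$. One implication follows by differentiating along segments in $(u,uv)$, the other from the convexity of $u^q$.

Let $\varphi$ be a potential. We may assume $B_R\subset\Omega$. For $\lambda<1$, mollify $\varphi$ in $(t,x)$ at scale $(1-\lambda)R/2$, evaluate at $(t,\lambda x)$ and multiply by $\lambda^{-p}$. The result is smooth up to $\partial\Omega$ and satisfies \eqref{hj}, with $w$ transformed in the same way. Let $(\rho,b)$ be a competitor which agrees with $(u,v)$ outside $I$, and let $0\le\eta\in C_c^\infty(J)$. We integrate along the integral curves of $b$, superpose, and let $\lambda\to1$. Fatou's lemma gives
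$$-\iint\eta'\varphi\rho+\iint\eta\Big(\frac{|b|^p}p+\frac{|\nabla\varphi|^{p'}}{p'}-b\cdot\nabla\varphi\Big)\rho\le\int\eta\,\C_t(\rho,b)\,dt.$$
For $(\rho,b)=(u,v)$, \eqref{contact} forces the nonnegative bracket to vanish on $\{u>0\}$, which is the last assertion. In general, take $\eta=1$ near $I$ and subtract \eqref{contact} to get $\int_I\C_t(u,v)\le\int_I\C_t(\rho,b)$.

Conversely, assume minimality. Let $X$ be the space of functions $f$ on $J\times\Omega$ with compact support in time, $\iint f=0$, and $\|f\|:=\|f\|_q+\|(1+|x|^p)f\|_1<\infty$. Define
$$\N(f)=\inf\int_J\big(\C_t(\rho,b)-c\,\C_t(u,v)\big)dt.$$
The infimum is over $c\ge0$ and pairs $(\rho,b)$ on $J\times\Omega$, with $\rho\ge0$ in $L^1\cap L^q$ locally in time, such that $\partial_t\rho+\nabla\cdot(\rho b)=f$ and $(\rho,\rho b)=c(u,uv)$ outside a compact interval. The functional $\N$ is sublinear, and $\N(0)=0$ by minimality.

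We claim that $\N(f)\le C_I\|f\|$ if $f$ is supported in a compact interval $I$. Choose $s_1,s_2\in J$ with $I\subset(s_1,s_2)$ and let $c=\iint f^\pm$. Let particles be created according to $f^+$ and move with constant velocity to an independent point of law $\mu_{s_2}$, reached at time $s_2$. Symmetrically, supply $f^-$ from $\mu_{s_1}$ at time $s_1$. Outside $[s_1,s_2]$ use $c(u,uv)$. The kinetic energy on $[s_1,s_2]$ is at most $C_I\|f\|$. So is $\|\rho_t\|_q$, by Young's convolution inequality, because one coefficient of a convex combination is at least $1/2$. This proves the claim.

By the Hahn--Banach theorem $\N$ has a linear minorant, and by the claim it is continuous on each $I$. So there is $\varphi$ in the required sum of spaces with $-\iint\varphi f\le\N(f)$ on $X$. Taking $c=0$, a test function $\rho\ge0$ and a smooth field $b$, we obtain
$$\langle\nabla\varphi,\rho b\rangle-\frac1p\iint|b|^p\rho\le\iint(w\rho+\varphi\,\partial_t\rho).$$
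The supremum over $b$ gives $\nabla\varphi\in L^{p'}_{loc}$ and \eqref{hj}. Taking $c=1$, $b=v$ and $\rho=(1\pm\eta(t))u$, with $\eta\in C_c^\infty(J)$ and $|\eta|\le1$, gives \eqref{contact}.
\end{proof}

\subsection{A system of PDEs characterizing geodesics}

\begin{defi}
A \emph{solution} of System \eqref{system} on an open interval $J$ is a naturally parametrized curve $\mu$, with $F(\mu_t)$ locally bounded, which has a potential for $h(t)=\Theta'(F(\mu_t))=aF(\mu_t)^{ap'-1}$.
\end{defi}

\begin{lem}\label{cut}
Let $\nu$ be a curve of finite length with $F\le M$ at its endpoints and $F>M$ somewhere. Then there is a strictly shorter curve with the same endpoints along which $F\le M$. It may be chosen on the same time interval, without increasing $\int|\nu'|^p$ or any value $F(\nu_t)$.
\end{lem}

\begin{proof}
The set $\{t:F(\nu_t)>M\}$ is open. At the ends of each of its components we have $F\le M$, so $\nu$ is not constant there. Replace $\nu$ on each component by the constant speed $W_p$ geodesic, along which $F\le M$.
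\end{proof}

\begin{teo}\label{main}
Let $d\ge1$, $p,q>1$ and $a>0$.
\begin{itemize}
\item[(i)] Every naturally parametrized minimizer $\mu:[0,T]\to W_p(\Omega)$ solves \eqref{system} on $(0,T)$. Its endpoints may be singular.
\item[(ii)] If $\mu$ solves \eqref{system} on $J$, then $F(\mu_t)$ is convex in $t$. Each $t_*\in J$ has a neighbourhood such that, for every compact interval $I$ in it, $\mu|_I$ is the unique minimizer between its endpoints, up to reparametrization.
\end{itemize}
In particular, a naturally parametrized curve on an open interval is a geodesic if and only if it locally solves \eqref{system}.
\end{teo}

\begin{proof}
(i) Since $F(\mu_t)<\infty$ a.e., Lemma \ref{cut} shows that $F(\mu_t)$ is locally bounded in $(0,T)$. On a compact subinterval let $\nu$ minimize $\A_h$ with the endpoints of $\mu$, where $h=\Theta'(F(\mu_t))$. By Theorem \ref{stab}, $F(\nu_t)$ is bounded. Apply \eqref{young} to the curve $(1-s)\mu+s\nu$. Convexity of $W_p^p$ and of $F$ gives, on this subinterval,
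$$\ell(\mu)\le\int\Big(\frac{1-s}p|\mu'|^p+\frac sp|\nu'|^p+\Theta\big((1-s)F(\mu_t)+sF(\nu_t)\big)\Big)dt,$$
with equality at $s=0$. Differentiating there we get $\A_h(\nu)\ge\A_h(\mu)$, and Lemma \ref{dual} applies.

(ii) By Lemma \ref{dual} and Theorem \ref{stab}, $F(\mu_t)$ is convex, hence continuous. Fix a compact interval $J_0\subset J$ with $t_*$ in its interior; $\mu$ minimizes $\A_h$ on $J_0$. Let $I$ be close to $t_*$, put $\ell_0=\ell(\mu|_I)$, and let $\nu$ be a curve with the same endpoints and $\ell(\nu)\le\ell_0$. We must show that $\nu$ is a reparametrization of $\mu|_I$. By Lemma \ref{cut} it suffices to do so when $F(\nu_t)\le\max_IF(\mu)$.

Parametrize $\nu$ on $I$ proportionally to its natural parameter (a constant curve needs no change), extend it by $\mu$ to $J_0$, and put $e(t)=F(\nu_t)-F(\mu_t)$. As $I$ shrinks to $t_*$ we have $\ell_0\to0$, so $\nu$ stays in an arbitrarily small $W_p$ ball around $\mu_{t_*}$. By lower semicontinuity of $F$ and the upper bound just imposed, $\|e\|_\infty\to0$, uniformly in $\nu$.

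Let $X=\int_I|\nu'|^p$ and $Y=\int_IF(\nu_t)^{ap'}$. For $\mu$ both integrals equal $\ell_0$, which is comparable to $|I|$. Our parametrization gives $X^{1/p}Y^{1/p'}=\ell(\nu)\le\ell_0$, and $|Y-\ell_0|\le C|I|^{1/2}\|e\|_2$. Since $Y/\ell_0$ is close to $1$, Taylor's formula yields
$$X\le\ell_0^pY^{1-p}\le\ell_0-(p-1)(Y-\ell_0)+C\|e\|_2^2,\qquad \int_Ihe\le\frac{Y-\ell_0}{p'}+C\|e\|_2^2.$$
Hence, with $C_1$ independent of $I$ and $\nu$,
\begin{equation}\label{up}
\A_h(\nu)-\A_h(\mu)=\frac{X-\ell_0}p+\int_Ihe\le C_1\|e\|_2^2.
\end{equation}

Now put $k=-(C_1+1)e$. When $I$ is close to $t_*$ we have $|k|\le h/2$, so Theorem \ref{stab} applies on $J_0$ to $h$ and $h+k$, with a constant independent of $I$ and $\nu$. Thus
\begin{align*}
\A_{h+k}(\nu)\ge\A_{h+k}(\mu^{h+k})&\ge\A_h(\mu)+\int_IkF(\mu_t^{h+k})\\
&\ge\A_h(\mu)+\int_IkF(\mu_t)-C\|k\|_1\|k\|_2.
\end{align*}
As $\|k\|_1\le|I|^{1/2}\|k\|_2$, this implies
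$$\A_h(\nu)-\A_h(\mu)\ge\big(C_1+1-C(C_1+1)^2|I|^{1/2}\big)\|e\|_2^2.$$
For short $I$, comparison with \eqref{up} gives $e=0$. Then \eqref{up} says that $\nu$ minimizes $\A_h$, so $\nu=\mu$.
\end{proof}

\begin{rem}
Applying the theorem of \cite{AS} to short arcs, we see that solutions of \eqref{system} solve the Euler system of that paper, with its coefficients equal to $K=1$ and $H=(1-q)h$.
\end{rem}

\section{Global minimality}

\subsection{One-dimensional and self-similar solutions}

Theorem 1 of \cite{LyS} states that if $f$ is continuous, convex and bounded below on a CAT(0) space, then the length distance with conformal factor $e^f$ is CAT(0). We need a version for singular $f$.

\begin{lem}\label{cat}
Let $f$ be a convex lower semicontinuous function from a Hilbert space to $(-\infty,+\infty]$, and measure lengths by $\int e^{f(X)}|X'|$. A curve of finite length which is locally minimizing in the interior of its interval is the unique shortest curve between its endpoints.
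\end{lem}

\begin{proof}
Let $D$, $D_m$ and $D_{m,n}$ be the distances associated with $f$, with $f_m=\max\{f,-m\}$ and with $f_{m,n}=\inf_y\{f_m(y)+n|\cdot-y|\}$. Then $D_{m,n}\uparrow D_m$ as $n\to\infty$. To see this, parametrize almost shortest curves with constant Hilbert speed, take a pointwise weak limit, and use Fatou's lemma and the weak lower semicontinuity of each $f_{m,n}$. Also $D_m\downarrow D$, because $f$ is bounded below on every curve. Each $D_{m,n}$ is CAT(0), so its quadruples can be compared with planar ones \cite[II.1.11]{BH}. In the limit, four points at finite mutual distances $D_{ij}$ satisfy
$$D_{13}D_{24}\le D_{12}D_{34}+D_{14}D_{23},\qquad D_{13}^2+D_{24}^2\le D_{12}^2+D_{23}^2+D_{34}^2+D_{14}^2.$$
Parametrize the given curve $X$ by weighted arclength and fix an interior $s_0$. By the first inequality, $s\mapsto D(X(s_0),X(s))$ is locally midpoint convex. Being $1$-Lipschitz, it is convex. It equals $s-s_0$ for $s$ slightly larger than $s_0$, hence for all $s\ge s_0$. So $X$ is shortest. By the second inequality midpoints are unique, and so are shortest curves.
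\end{proof}

Let $\mathcal B$ be the family of probability densities $(A-B|x-\bar x|^2)_+^{1/(q-1)}$ on $\R^d$.

\begin{teo}\label{global}
Let $p=2$, $q>1$, $a>0$, and let $\mu:[0,T]\to W_2(\Omega)$ have finite length and solve \eqref{system} on $(0,T)$. If $d=1$, or if $\Omega=\R^d$ and $\mu_t\in\mathcal B$ for $0<t<T$, then $\mu$ is the unique minimizer between its endpoints.
\end{teo}

\begin{proof}
For $d=1$, quantile functions $X$ identify $W_2(\Omega)$ isometrically with a closed convex subset of $L^2(0,1)$. Where it is finite, $F=\int_0^1(X')^{1-q}$, so $a\log F$ is convex by H\"older's inequality. Apply Theorem \ref{main} and Lemma \ref{cat}.

In the second case let $\bar x$ and $\sigma^2$ be the mean and the variance of a measure. The map $(\bar x,\sigma)$ is $1$-Lipschitz from $W_2(\R^d)$ to $\R^{d+1}$, and is isometric on $\mathcal B$. If $g\in\mathcal B$ has the same mean and variance as $u$, then
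\begin{equation}\label{baren}
\int(u^q-g^q)\ge q\int g^{q-1}(u-g)\ge q\int(A-B|x-\bar x|^2)(u-g)=0,
\end{equation}
with equality only if $u=g$. So projecting on the closure of $\mathcal B$ strictly shortens every curve of finite length which leaves it. On $\mathcal B$ we have $a\log F=\text{const}-ad(q-1)\log\sigma$, which is convex, and we conclude as before.
\end{proof}

\begin{rem}
This covers the fixed and the moving self-similar solutions of \cite[Section 3]{AS}. In the natural parametrization their velocity is the gradient of a polynomial $\varphi$ of degree two in $x$. After a function of time is added to $\varphi$, their Euler equation reads $w=(\partial_t\varphi+\frac12|\nabla\varphi|^2)_+$, so $\varphi$ is a potential.
\end{rem}

\subsection{Non-minimizing solutions for small $a$}

\begin{teo}\label{small}
Let $d\ge2$ and $p,q>1$. For all sufficiently small $a>0$ and every $\Omega$, some solution of \eqref{system} of finite length is not a minimizer, and some pair of measures is joined by two different minimizers.
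\end{teo}

\begin{proof}
We choose endpoints between which all transport plans cost almost the same, so that $\log F$, which is not convex, selects the plan.

\step{Step 1: the limit problem.} Write $x=(y,z)\in\R^{d-1}\times\R$. Take closed balls $A_1,A_2\subset\R^{d-1}$ in the $\eta$-neighbourhoods of $e_1$ and $0$, and closed intervals $B_1,B_2$ in those of $1$ and $0$, with $|A_1|/|A_2|=|B_1|/|B_2|=\eta$. Let $\Pi$ be the set of probability measures $\gamma$ whose marginals spread mass $1/2$ uniformly on each $A_i$ and on each $B_i$. Put $s(\gamma)=\gamma(A_1\times B_1)=\gamma(A_2\times B_2)$ and $K=(q-1)|\log\eta|$. For $\theta\in[K,3K]$ let
$$G_\theta(\gamma)=\log F(\gamma)+(q-1)\log(|A_1||B_1|)-\theta\int_{A_1\times\R}z\,d\gamma.$$
By Jensen's inequality, the infimum of $G_\theta$ for given $s(\gamma)=s$ is
$$\log\big(s^q+2\eta^{q-1}(\tfrac12-s)^q+\eta^{2q-2}s^q\big)-\theta s+O(\theta\eta).$$
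Up to errors bounded as $\eta\to0$, this equals $-K$ at $s=0$, is at least $-K-\theta/8$ for $s\le1/8$, and equals $-\theta s$ for $s\ge1/8$. Fix $\eta$ so small that the following hold with a margin of $1$:
\begin{itemize}
\item[(a)] for all $\theta$, the value at $s=1/8$ exceeds those at $s=0$ and $s=1/2$;
\item[(b)] for $\theta=K$, the value at $0$ is below all values with $s\ge1/8$; for $\theta=3K$, the value at $1/2$ is below all values with $s\le1/8$.
\end{itemize}

\step{Step 2: the endpoints.} Let $R=a^{-2/5}$. Dilations multiply all lengths by one constant, so we may assume that $\Omega$ contains the ball of radius $2R$ about $0$. Let $\mu_0,\mu_1$ be the laws, under any $\gamma\in\Pi$, of
$$X_0=\Big(y,\frac{\theta\,1_{A_1}(y)}{(p-1)\sqrt R}\Big),\qquad X_1=(0,R+z).$$
Put $V=X_1-X_0$ and expand $|V|^p$ to second order around $Re_d$. Since $R^{-3}=o(a)$,
\begin{equation}\label{exp}
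\frac1p\log\int|V|^pd\gamma=\log D_0-a\theta\int_{A_1\times\R}z\,d\gamma+o(a),
\end{equation}
where $D_0\sim R$ does not depend on $\gamma$. For curves from $\mu_0$ to $\mu_1$ define
\begin{gather*}
E(\mu)=\frac1a\log\frac{\ell(\mu)}{D_0}+(q-1)\big(\log(|A_1||B_1|)-d\big),\\
\Sigma(\mu)=\max_t\iint\chi(x-x')\,d\mu_t\,d\mu_t.
\end{gather*}
Here $\chi$ is Lipschitz with values in $[0,1]$, equal to $1$ where $\min\{y_1,z\}\ge1/3$ and to $0$ where $\min\{y_1,z\}\le1/4$. The law $\gamma_t$ of $((1-t)y,tz)$ under $\gamma$ satisfies
$$F(\gamma_t)=\big((1-t)^{d-1}t\big)^{1-q}F(\gamma),\qquad\Sigma((\gamma_t)_t)=s(\gamma)^2.$$
The law of $(1-t)X_0+tX_1$ has the same $F$ as $\gamma_t$. By \eqref{exp}, this curve satisfies $E\le G_\theta(\gamma)+o(1)$ and $\Sigma\to s(\gamma)^2$ as $a\to0$.

\step{Step 3: lower bound.} Let $a\to0$, let $\theta$ converge, and consider curves with $E\le C$. Within distance $5R$ of $\mu_0$ we have $F\ge cR^{-d(q-1)}$, so $F^a\ge1-Ca\log R$. Hence the curves stay there and have $W_p$ length $l\le D_0(1+Ca\log R)$. Parametrize them with constant speed on $[0,1]$ and represent them by random paths $X_t$ with $\mathbb E\int|\dot X|^p=l^p$. Along a subsequence, the couplings of $(y,z)$ given by the endpoints converge to some $\gamma\in\Pi$. Since $\int\dot X=V$ and $|V|\sim R$, convexity of $|\cdot|^p$ gives
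$$cR^{p-2}\,\mathbb E\int_0^1\min\{|\dot X-V|,|\dot X-V|^2\}\le l^p-\mathbb E|V|^p\le CR^pa\log R=o(R^{p-2}).$$
So the law of $X_t-tRe_d$ tends to $\gamma_t$ in $W_1$, uniformly in $t$. In particular $\Sigma\to s(\gamma)^2$, and $F(\mu_t)$ has a uniform positive lower bound. By Jensen's inequality $\log\ell\ge\frac1p\log\mathbb E|V|^p+a\int\log F(\mu_t)\,dt$. Fatou's lemma and \eqref{exp} now give $\liminf E\ge G_\theta(\gamma)$.

\step{Step 4: conclusion.} Let $m_-(\theta)$ and $m_+(\theta)$ be the least lengths under the constraints $\Sigma\le1/64$ and $\Sigma\ge1/64$. They are attained and are lower semicontinuous in $\theta$: use constant speed curves, Ascoli's theorem in the narrow topology and Fatou's lemma. For small $a$, Steps 2 and 3 and property (a) show that no constrained minimizer has $\Sigma=1/64$. Property (b) gives $m_-(K)<m_+(K)$ and $m_+(3K)<m_-(3K)$.

The proof of Theorem \ref{main}(i) needs only competitors uniformly close to $\mu$, since Lemma \ref{cut} may be applied on short intervals. So a curve realizing $m_+(K)$ solves \eqref{system}, and it is not a minimizer.

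Finally, $\min\{m_-,m_+\}$ is continuous in $\theta$. Indeed, two initial measures at $W_p$ distance $r$ are joined with length $O(r^{1-ad(q-1)})$: convolve with uniform measures on balls of radius growing to $r$, follow the $W_p$ geodesic, and undo the convolution. The sets $\{m_-\le m_+\}$ and $\{m_+\le m_-\}$ are therefore closed. They are nonempty and cover $[K,3K]$, so they meet. At a common point there are two minimizers with different $\Sigma$.
\end{proof}

\subsection{Non-minimizing solutions in high dimension}

\begin{teo}\label{large}
Let $p=2$, $q>1$ and $a>0$. For all sufficiently large $d$, some solution of \eqref{system} in $\R^d$, of finite length and with endpoints in $L^q$, is not a minimizer.
\end{teo}

\begin{proof}
The measure will have two distant parts. The action of the first is almost independent of the travel time. In the second a small mass can choose between two routes, and the better route changes abruptly with the travel time.

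\step{Step 1: reduction.} For given endpoints in $L^q$ and a constant $F_0>0$ let
$$A(T)=\min\frac12\int_0^T\Big(|\mu'|^2+(F(\mu_t)/F_0)^{2a}\Big)dt.$$
We allow any total mass. Dividing by it and rescaling time reduces to probability measures and $F_0=1$. The minimum is attained, and $A$ is continuous. By Lemma \ref{cut}, along an optimal curve $F$ does not exceed its larger endpoint value.

Suppose that $T$ is a local minimum point of $A$. The time changes $dt\mapsto(1+s\eta(t))dt$, with $\eta$ bounded and $s$ small, show that an optimal curve is naturally parametrized, so its length is $A(T)$. It solves \eqref{system} by the proof of Theorem \ref{main}(i). By \eqref{young}, it is thus enough to find a local minimum of $A$ which is not global.

\step{Step 2: two explicit motions.} Write $t^*=\min\{t,T-t\}$. Let $B(T)$ be the minimum of $\frac12\int_0^T(\dot y^2+e^{2y})$ with $y(0)=y(T)=0$. Its minimizer $y_T$ is given by
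$$e^{y_T}=\frac{\omega}{\sin(\omega t^*+\arcsin\omega)},\qquad\omega T+2\arcsin\omega=\pi.$$
Thus $(1+t^*)e^{y_T}$ lies between positive constants, and tends to $1$ for bounded $t^*$ as $T\to\infty$. From $B'=\omega^2/2$ we get
\begin{equation}\label{B}
B(T)=B(\infty)-\frac{\pi^2}{2T}+\frac{\pi^2}{T^2}+O(T^{-3}).
\end{equation}

Next fix an integer $k\ge2$ with $\theta:=[a(2+k(q-1))]^{-1}<1/2$. On $\R^k$ put
$$r=(1+t)^\theta,\qquad h=(1+t)^{1/a-2},\qquad g_t=c_1r^{-k}\big(1-|x|^2/r^2\big)_+^{1/(q-1)},$$
where $qc_1^{q-1}=\theta(1-\theta)/2$. A computation shows that $w=qhg_t^{q-1}$ is the positive part of $\partial_t\varphi+\frac12|\nabla\varphi|^2$ for
$$\varphi=\frac{\theta|x|^2}{2(1+t)}-\frac{\theta(1-\theta)}{2(1-2\theta)}(1+t)^{2\theta-1}.$$
Let $\phi=-\varphi(0,\cdot)=c_0+\frac\theta2(1-|x|^2)$, where $c_0=\frac12\int_0^\infty\dot r^2>0$. Every path satisfies
\begin{equation}\label{path}
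\int_0^{t_1}\Big(\frac12|\dot X|^2+w(t,X)\Big)dt\ge\phi(X_0)-C(1+t_1)^{2\theta-1}.
\end{equation}
For $X=r(t)x$ with $|x|\le1$ the integral over $(0,\infty)$ equals $\phi(x)$. Hence the additive action of $(g_t)$ on $(0,\infty)$ is
$$\Gamma=\int\phi g_0-(q-1)\int_0^\infty\!\!\int hg_t^q.$$

\step{Step 3: the data.} Fix $s_0\in(0,1/4)$ with $2\pi^2s_0<c_0$. Choose $\delta$ small, and then $T_0$, $d$, $l$, $Z$ large, in this order. We consider $T=T_0/s$ with $s\in[3/4,3/2]$. Below, $o(1)$ tends to zero uniformly in $s$ as $T_0\to\infty$, provided the later parameters are large enough.

Let $\zeta=c_1\delta^{1/(q-1)}1_{B_\delta}$ on $\R^k$, and let $\ve$ be its mass. Note that $\zeta(\cdot-(1-2\delta)e_i)\le g_0$. Put
$$P=T_0e_1+(1+c_0)e_2,\qquad Q=(1+c_0)e_1+T_0e_2,\qquad m=\frac1{\ve T_0^2}.$$
The second part of the measure goes from $g_0+\zeta(\cdot-P)$ to $g_0+\zeta(\cdot-Q)$, both multiplied by $ml^{k-d}$ and by the indicator of the cube $[0,l]^{d-k}$ in the remaining variables. Take $F_0=a(ml^{k-d})^{q-1}$. A density $ml^{k-d}\tilde g$ then has $F/F_0=mG/a$, where $G=l^{k-d}\int\tilde g^q$.

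The first part, at distance $Z$ from the second, is a multiple of an element of $\mathcal B$. Its mass $M$ and variance $\sigma_0^2$ are determined by $F=F_0$ and $M\sigma_0^2=\kappa^2$, where $\kappa=ad(q-1)$. Its final state is its translate by a vector of length $\xi/\sqrt M$, with
$$\xi^2=\pi^2-|P-Q|^2/T_0^2-4\pi^2(1+s_0)/T_0>0.$$
If it is dilated by the factor $1-y(t)/\kappa$, the kinetic energy of the dilation is $\dot y^2/2$, and $F/F_0=(1-y/\kappa)^{-\kappa/a}$. This is at least $e^{y/a}$, and tends to $e^{y/a}$ as $d\to\infty$.

We claim that
\begin{multline}\label{claim}
A(T)=B(T)+\frac{\xi^2}{2T}\\+m\Big(2\Gamma+\ve\frac{|P-Q|^2}{2T}+2\ve c_0\min\{s-1,0\}+O(\ve\delta)+o(1)\Big).
\end{multline}
By \eqref{B}, this gives $T_0^2A(T)=\text{const}+\Psi(s)+O(\delta)+o(1)$, where the constant does not depend on $s$ and
$$\Psi(s)=\pi^2(s-1-s_0)^2+2c_0\min\{s-1,0\}.$$
On $[1,1+2s_0]$ the minimum of $\Psi$ is $0$ and is attained only at the midpoint, whereas $\Psi(1-s_0)<0$. So $A$ has a local minimum which is not global. It remains to prove \eqref{claim}.

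\step{Step 4: upper bound.} Translate the first part uniformly and dilate it with $y=y_T$. Move the second part only in $\R^k$, in one of two ways. In both, each copy of $\zeta$ has a centre moving with constant velocity and is dilated about it by $r(t^*)$. The dilation has kinetic cost $O(\ve\delta^2)$.

If $s\ge1$, use $g_{t^*}$ together with a copy of $\zeta$ going from $P$ to $Q$. Their supports do not meet.

If $s<1$, remove from $g_0$ the copy centred at $(1-2\delta)e_2$ and send it to $Q$. Send the copy at $P$ to $(1-2\delta)e_1$. Dilate the rest of $g_0$ by $r(t^*)$, while rotating it uniformly so that $e_2$ ends at $e_1$. The rotation costs $O(T^{2\theta-1})$. The removal saves $2\ve c_0+O(\ve\delta)$. The motion of the two centres costs
$$\ve\Big(\frac{|P-Q|^2}{2T}+2c_0s+O(\delta)\Big)+o(1).$$
Since $r(t)\le1+t/2$, both copies stay in $\{|x|\ge(1-3\delta)r(t^*)\}$. On their supports the total density therefore satisfies $\tilde g^{q-1}\le C\delta\,r(t^*)^{-k(q-1)}$.

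In both cases $G\le\int g_{t^*}^q+C\ve\delta\,r(t^*)^{-k(q-1)}$. Hence $mGe^{-y_T/a}\le Cm\,r(t^*)^2\to0$, and
$$\tfrac12\big(e^{y_T/a}+mG/a\big)^{2a}=\tfrac12e^{2y_T}+(1+o(1))\,m\,e^{(2-1/a)y_T}G.$$
Now $e^{(2-1/a)y_T}/h(t^*)$ is bounded and tends to $1$ for bounded $t^*$, and $hr^{-k(q-1)}=(1+t)^{2\theta-2}$ is integrable. Dominated convergence gives the inequality $\le$ in \eqref{claim}.

\step{Step 5: lower bound.} Represent an optimal curve by a measure on paths. The paths linking the two parts have mass $O(Z^{-2})$. Discard them, recentre the two parts and let $Z\to\infty$. By superadditivity of $F$ and lower semicontinuity, it suffices to treat two parts which move separately, with $F$ replaced by the sum of their values. We may assume that this sum is at most $2F_0$ (Step 1), and that the action is at most $B(T)+o(1)$ (Step 4).

Write the standard deviation of the first part as $\sigma_0(1-y/\kappa)$. By \eqref{baren} and the Lipschitz property stated before it, the action is at least
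$$\frac12\int_0^T(\dot y^2+e^{2y})+\frac{\xi^2}{2T}+m\Big(\mathcal K+\int_0^T\Xi\,dt\Big),\qquad \Xi=\frac{(e^{y/a}+mG/a)^{2a}-e^{2y}}{2m}\ge0,$$
where $m\mathcal K$ is the kinetic action of the second part. The first term is at least $B(T)+\frac12\int|\dot y-\dot y_T|^2$. So, for fixed $t_1$, we have $y-y_T\to0$ uniformly on $\{t^*\le t_1\}$. On this set $\Xi\ge cG$, because $mG\le2a$, and $\Xi\to h(t^*)G$ uniformly for bounded $G$. Let $U$ be the $\sqrt l$-neighbourhood of $[0,l]^{d-k}$. The inequalities of H\"older and Young give, for $t^*\le t_1$,
$$\Xi\ge l^{k-d}\int_{\R^k\times U}w(t^*,\cdot)\,\tilde g-(q-1)h(t^*)\int g_{t^*}^q-o(1).$$
We are left to bound, for each path of the second part, its kinetic action plus the integral of $w1_{\R^k\times U}$ along it over $\{t^*\le t_1\}$.

Redefine $\phi$ on $B_\delta(P)\cup B_\delta(Q)$ as the constant
$$\frac{|P-Q|^2}{4T}+c_0\min\{s-1,0\}-C\delta.$$
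We check that each path costs at least $\phi(X_0)+\phi(X_T)-C(1+t_1)^{2\theta-1}-o(1)$, where $X$ is its projection on $\R^k$. A path leaving $\R^k\times U$ costs at least $l/(2T)$, which is more than enough. For a path from the unit ball to itself use \eqref{path} at both ends. For a path from $B_\delta(P)$ to $B_\delta(Q)$ use the kinetic action. A path from a point $x$ of the unit ball to $B_\delta(Q)$ has kinetic action at least
$$\frac{|Q|^2}{2T}-s\,x\cdot e_2-C\delta-o(1)=\frac{|P-Q|^2}{4T}+c_0s+s(1-x\cdot e_2)-C\delta-o(1),$$
and $s(1-x\cdot e_2)\ge\theta(1-|x|)\ge\phi(x)-c_0$. The remaining case is symmetric. Integrating over the paths, and taking $t_1$ as large as we wish, we obtain the inequality $\ge$ in \eqref{claim}.
\end{proof}

\end{document}
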